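\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\pt}{{\rm pt}}

\begin{document}

\title{The Full Potential of a Subcritical Stein Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the potential of a subcritical Stein manifold, with gravitational descendants of compactly supported forms, in every genus and for any number of marked points and positive punctures. No condition is placed on the first Chern class. We use thin Morse--Bott contact forms adapted to a splitting $M=V\times\C$. The answer is a closed formula, at most quadratic in the compactly supported forms. In real dimension at least $8$ only rational curves contribute. In dimension $6$ the terms of positive genus are proportional to $c_1$, and in dimension $4$ they are given by the KdV Hamiltonians. The terms which count planes with one marked point give back the formula of He.
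\end{abstract}

\maketitle

\section{Introduction}

Symplectic field theory \cite{EGH} collects the counts of punctured holomorphic curves in a symplectic filling into a generating function, the potential. It involves curves of every genus, with any number of positive punctures and of constrained marked points, and it has been computed in very few cases. For subcritical Stein manifolds the computation was begun by He, who treated planes with one marked point and named the full potential as the goal.

\begin{thm}[\cite{He}]\label{he}
Suppose $M^{2n}$ is a subcritical Stein manifold of finite type, $n\geq3$ and $c_1(M)=0$. There is a canonical isomorphism $\iota=(\iota_m)_{m\geq0}$ from the cylindrical contact homology of $\partial M$ to $\bigoplus_{m\geq0}H(M,\partial M)[2m-2]$, such that the planes asymptotic to a cycle $a$ satisfy
$$\int_{\mathcal{M}_a}\ev^*(\theta)\wedge\psi^m=\frac1{m!}\langle\iota_m(a),[\theta]\rangle$$
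for every compactly supported closed form $\theta$.
\end{thm}

A recursion for such one point descendants on general Stein domains is given in \cite{He2}. The other results we know of concern $\C^n$. Its rational potential for the round sphere is described in \cite[\S2.9]{EGH} by a Hamilton--Jacobi equation. Mikhalkin and Siegel \cite{MS} computed the genus-$0$ descendants of ellipsoids with one marked point and any number of punctures. In all genera, the case $M=\C$ is the relative theory of $\PP^1$ \cite{OP,Rossi}.

We treat all genera and all numbers of marked points and punctures, for every subcritical Stein manifold with $n\geq2$. By \cite{Cie} we may assume $M=V\times\C$, where $V$ is a connected Stein manifold of finite type. Cohomology has real coefficients. We identify $H^*(M)$ with $H^*(V)$, and $H^{*+2}_c(M)$ with $H^*_c(V)$ by integration over $\C$. As in \cite{Yau,He}, we fix a bound $N$ and make the boundary thin in the $\C$ direction. Our contact form is of Morse--Bott type along the relevant Reeb orbits, which are the multiple covers of the circles $\{v\}\times S^1$. A puncture therefore carries a multiplicity and a class in $H^*(V)$.

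\begin{thm}\label{main}
Let $M^{2n}=V\times\C$, $n\geq2$, be a subcritical Stein manifold of finite type. For every $N$, $M$ is the completion of an $N$-thin domain, whose potential agrees up to total multiplicity $N$ with
\begin{equation}\label{eq:main}
F=\int_V\Big(H+\frac12\sum_{m\geq1}m\,\frac{\partial H}{\partial u_m}\,\frac{\partial H}{\partial u_{-m}}\Big)\Big|_{u=z^{-1}+\sum_{m\geq0}p_mz^m},
\qquad H=\sum_{a\geq0}t_ah_a .
\end{equation}
The polynomials $h_a$ are the following.
\begin{enumerate}
\item If $n\geq4$, then $\displaystyle h_a=\oint\frac{u^{a+2}}{(a+2)!}$.
\item If $n=3$, then
$$h_a=\oint\frac{u^{a+2}}{(a+2)!}+\frac{c_1(M)}{2\,a!}\sum_{\substack{i+j=a+1\\ i,j\geq1}}\oint\frac{u^i\,T(u^j)}{ij},$$
where $T$ is the linear operator $z^m\mapsto\big(\frac{m\sqrt\hbar}2\cot\frac{m\sqrt\hbar}2-1\big)z^m$.
\item If $n=2$, then $h_a=\oint R_{a+1}$ is the $a$-th KdV Hamiltonian. The differential polynomials $R_a$ have no constant term and satisfy
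$$R_0=u,\qquad(2a+3)\,\partial R_{a+1}=(\partial u)R_a+2u\,\partial R_a-\tfrac\hbar4\,\partial^3R_a .$$
\end{enumerate}
\end{thm}

The symbols have these meanings:
\begin{itemize}
\item $u=\sum_{m\in\mathbb{Z}}u_mz^m$, $\partial=z\,d/dz$, and $\oint$ is the constant term in $z$;
\item $\hbar^g$ records the genus of a connected curve;
\item $t_a\in H_c^*(V)$ records a marked point with a compactly supported form and the class $\psi^a$;
\item $p_m\in H^*(V)$, $m\geq1$, records a positive puncture of multiplicity $m$;
\item $p_0\in H^*(V)$ records a marked point with a form of arbitrary support and no $\psi$ class.
\end{itemize}
Thin domains and their potentials are defined in Section \ref{sec:sft}.

For $n\geq3$ we can list every correlator. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be the multiplicities, with a zero entry for each marked point of the last kind. Let $\eta_1,\dots,\eta_\ell\in H^*(V)$ be the classes which they carry. Put $\eta=\eta_1\cdots\eta_\ell$, $\mu_I=\sum_{i\in I}\mu_i$, $|\mu|=\sum_i\mu_i$ and $r=|\mu|+\ell$.

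\begin{cor}\label{explicit}
Let $n\geq3$ and $\beta,\beta'\in H^*_c(V)$. All correlators vanish except the following.
\begin{enumerate}
\item $\displaystyle\langle\tau_{r-2}(\beta)\,|\,\mu,\eta\rangle_0=\frac1{|\mu|!}\int_V\beta\eta$.
\item For $a+b=r-2$,
$$\langle\tau_a(\beta)\tau_b(\beta')\,|\,\mu,\eta\rangle_0=\sum_{I\sqcup J=\{1,\dots,\ell\}}\frac{\max(\mu_I+|I|-a-1,\,0)}{(a+1-|I|)!\,(b+1-|J|)!}\int_V\beta\beta'\eta ,$$
where terms with the factorial of a negative number are omitted.
\item For $n=3$ and $g\geq1$,
$$\langle\tau_{r-1}(\beta)\,|\,\mu,\eta\rangle_g=-\frac{|B_{2g}|}{(2g)!}\sum_{I}\frac{(|I|-1)!\,(r-|I|-1)!}{2\,(r-1)!\,|\mu|!}\;m_I^{2g}\int_V\beta\eta\,c_1(M).$$
Here $B_{2g}$ is the Bernoulli number, $(m_1,\dots,m_r)=(\mu,-1,\dots,-1)$, and $I$ runs over the non-empty proper subsets of $\{1,\dots,r\}$.
\end{enumerate}
\end{cor}

\begin{rmk}
Take $\mu=(m+1)$ in (1), and let $\eta$ be Poincar\'e dual to $\iota_m(a)$. The result is $\frac1{(m+1)!}\langle\iota_m(a),[\theta]\rangle$. In \cite{He} an $(m+1)$-fold cover of a plane has weight $1$, while here it has weight $\frac1{m+1}$. So this is the formula of Theorem \ref{he} in Morse--Bott form, now without the hypothesis on $c_1$. For $M=\C^n$, (1) agrees with the value found in \cite{MS} for a long thin ellipsoid.
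\end{rmk}

\begin{rmk}
The first Chern class does affect the potential, but only when $n=3$ and $g\geq1$. For one puncture, (3) reads
$$\langle\tau_m(\beta)\,|\,(m),\eta\rangle_g=-\frac{|B_{2g}|}{(2g)!}\cdot\frac{1^{2g-1}+\dots+m^{2g-1}}{m!}\int_V\beta\eta\,c_1(M).$$
Summing over $g$ gives a sum of cotangents, of the shape found for stable pairs in \cite{PP}.
\end{rmk}

\begin{rmk}\label{scope}
The part of $F$ linear in $t$ involves only the cohomology of $M$ and $c_1(M)$. The quadratic part contains the intersection form of $V$, which $M$ does not determine. For instance, a punctured torus and a pair of pants give the same $M$ and different forms. Multi-point correlators therefore depend on the contact form, and any formula for them must refer to a choice.

Ours refers to thin Morse--Bott forms, with curves counted by the virtual class of relative Gromov--Witten theory. With this definition the proof is unconditional, and in genus $0$ the curves are regular (Remark \ref{regular}). We do not prove a comparison with the polyfold counts, assumed in \cite{He}, for a non-degenerate perturbation of the form. Like \cite{He}, we do not treat descendants of forms without compact support.
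\end{rmk}

Section \ref{sec:sft} defines the potential. Section \ref{sec:split} proves Theorem \ref{main} and Corollary \ref{explicit} from three propositions. The first, which constructs the thin domains, is proved in Section \ref{sec:tech}. The second, a degeneration argument, is proved in Section \ref{sec:deg}. The third evaluates the resulting integrals and is proved in Section \ref{sec:dr}.

\section{Holomorphic Buildings and the Potential}\label{sec:sft}

Let $(W,\omega)$ be a Liouville domain with contact boundary $(Y,\alpha)$ and Reeb field $R$. Let $\widehat W=W\cup([0,\infty)\times Y)$ be its completion. An $\omega$-compatible almost complex structure $J$ on $\widehat W$ is called \emph{compatible} if on the end it is translation invariant, preserves $\ker\alpha$, and sends $\partial_t$ to $R$.

A \emph{building} \cite{BEHWZ} consists of a punctured nodal $J$-holomorphic curve in $\widehat W$, the bottom level, and finitely many upper levels in $\R\times Y$. Every puncture is asymptotic to a closed Reeb orbit, the ends of consecutive levels match, and the whole is stable. Its \emph{action} is the sum of the periods of its top ends. The \emph{energy} of a component is the integral of $\omega$ over the part in $W$, plus the integral of $d\alpha$ over the rest. Both integrands are non-negative. By Stokes' theorem,
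\begin{equation}\label{eq:stokes}
\text{action of a building}=\text{sum of the energies of its components}.
\end{equation}

\begin{defn}
Let $B$ be a relatively compact open subset of a Stein manifold, and let $\epsilon>0$. A \emph{vertical chart} is an open set $U\subset\widehat W$ with a biholomorphism $(U,J)\cong B\times\C$ such that
\begin{itemize}
\item $U\cap W=\{(v,z):|z|\leq r(v)\}$ for a smooth function $r>0$, and the rest of $U$ is $(0,\infty)\times Y_B$, where $Y_B=\{|z|=r(v)\}\subset Y$;
\item on $[0,\infty)\times Y_B$, the fields $\partial_t$ and $R$ generate $z\mapsto e^{t/\epsilon}z$ and $z\mapsto e^{it/\epsilon}z$.
\end{itemize}
\end{defn}

Thus $Y_B$ is fibred by Reeb orbits of period $2\pi\epsilon$, and $\R\times Y_B$ is biholomorphic to $B\times\C^*$. Denote the projections to $B$ by $\rho$. A building is \emph{vertical} if all its components lie over one point of $B$.

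\begin{defn}\label{thin}
The domain $W$, with $J$, a vertical chart and a compact set $K\subset B$, is \emph{$N$-thin} if
\begin{enumerate}
\item extension by zero $H^*_c(\operatorname{int}K\times\C)\to H^*_c(\widehat W)$ is an isomorphism;
\item every connected building of action at most $2\pi\epsilon N$ whose bottom level meets $K\times\C$ is vertical.
\end{enumerate}
\end{defn}

We always represent classes in $H^*_c(\widehat W)$ by forms supported in $\operatorname{int}K\times\C$. Up to action $2\pi\epsilon N$, only vertical buildings meet the support of such a form. In particular no Reeb orbit outside $Y_B$ contributes to its correlators.

Fix non-negative integers $\mu=(\mu_1,\dots,\mu_\ell)$ with $0<|\mu|\leq N$. Consider connected vertical buildings of genus $g$ with $k$ marked points, a positive puncture of multiplicity $\mu_j$ for each $\mu_j>0$, and a further marked point for each $\mu_j=0$. Rotating an upper level changes neither the evaluation maps nor the cotangent lines. Following \cite{MS}, we divide by these rotations and forget asymptotic markers. Once its punctures are filled in, a building is then a point of $B$ together with a stable map to $\PP^1$ relative to $\infty$, in the sense of Li \cite{Li1}. So the moduli space is
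$$B\times\Mb_{g,k}(\mu),$$
where $\Mb_{g,k}(\mu)$ is Li's space of connected relative maps with labelled ramification $\mu$ over $\infty$.

We use the virtual class of relative Gromov--Witten theory \cite{Li2}. This is the algebraic form of Morse--Bott symplectic field theory over a circle bundle; see \cite[\S2.9]{EGH} and \cite{Katz}. A relatively compact domain in a Stein manifold is biholomorphic to an open subset of a smooth affine variety \cite{Stout,DLS}. Hence $B$ is open in a smooth projective variety $X$. The maps to $X\times\PP^1$ relative to $X\times\infty$, in a multiple of the fibre class, form the space $X\times\Mb_{g,k}(\mu)$. Its virtual class is computed in \cite[\S1.2]{MP}, and restricts over $B$ to
\begin{equation}\label{eq:vir}
[B\times\Mb_{g,k}(\mu)]^{\vir}=\Lambda_g\cap\big([B]\times[\Mb_{g,k}(\mu)]^{\vir}\big),\qquad\Lambda_g=e(\E^\vee\otimes TB).
\end{equation}
Here $\E$ is the Hodge bundle, so that $\E^\vee\otimes TB$ has fibre $H^1(C,\mathcal{O})\otimes T_vB$. The class \eqref{eq:vir} does not depend on $X$. When $|\mu|=0$ the curves are constant, and we use $U\times\Mb_{g,k+\ell}$ with its usual virtual class $e(\E^\vee\otimes TU)$.

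\begin{defn}\label{corr}
Let $\theta_1,\dots,\theta_k$, $k\geq1$, be closed forms with compact support in $\operatorname{int}K\times\C$. Let $\eta_1,\dots,\eta_\ell$ be closed forms on $B$. The \emph{correlator} is
$$\langle\tau_{a_1}(\theta_1)\cdots\tau_{a_k}(\theta_k)\,|\,\mu,\eta\rangle_g=\int_{[B\times\Mb_{g,k}(\mu)]^{\vir}}\prod_{i=1}^k\ev_i^*(\theta_i)\,\psi_i^{a_i}\prod_{j=1}^\ell\eta_j ,$$
where $\psi_i$ is the first Chern class of the cotangent line at the $i$-th marked point.
\end{defn}

The integrand has compact support, so the value depends only on the cohomology classes. Let $t_a$ and $p_m$ be general elements of $H^*_c(\widehat W)$ and $H^*(B)$, with odd coordinates along the classes of odd degree. They then commute with everything. The \emph{potential} is
$$F=\sum_{g\geq0,\ k\geq1,\ \ell\geq0}\frac{\hbar^g}{k!\,\ell!}\sum_{a_1,\dots,a_k}\sum_{\mu_1,\dots,\mu_\ell}\langle\tau_{a_1}(t_{a_1})\cdots\tau_{a_k}(t_{a_k})\,|\,\mu,(p_{\mu_1},\dots,p_{\mu_\ell})\rangle_g .$$
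An $N$-thin domain defines its terms of \emph{total multiplicity} $|\mu|\leq N$.

\begin{rmk}\label{regular}
The linearized operator at a vertical curve $(v,f)$ is $\bar\partial$ on $(T_vB\otimes\mathcal{O})\oplus f^*T\PP^1(-\log\infty)$. In genus $0$ neither summand has an $H^1$. The curves are then regular, and \eqref{eq:vir} is the ordinary fundamental class. The coherent sections which represent $\psi$ in \cite{Fabert,He} are pulled back from the bottom level along the boundary, so they descend to the quotient by rotations. Thus in genus $0$, Definition \ref{corr} is the Morse--Bott version \cite{Bou} of the definition in \cite{He}.
\end{rmk}

\section{Split Stein Manifolds}\label{sec:split}

Let $V$ be a connected Stein manifold of finite type and complex dimension $d=n-1\geq1$. Choose an exhausting strictly plurisubharmonic Morse function $\phi\colon V\to[1,\infty)$ with finitely many critical points, and a number $c$ above all its critical values. Put
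$$K=\{\phi\leq c\},\qquad B=\{\phi<c+1\}.$$
Then $B$ and $\operatorname{int}K$ have the same cohomology as $V$, with or without compact supports. The critical points of $\phi$ have index at most $d$. With Poincar\'e duality this gives
\begin{equation}\label{eq:degrees}
H^j(V)=0\ \text{ for }j>d,\qquad H^j_c(V)=0\ \text{ for }j<d .
\end{equation}

The geometric input is proved in Section \ref{sec:tech}.

\begin{prop}\label{tech}
For every $N$ there is a Stein domain $W\subset M=V\times\C$ whose completion is symplectomorphic to $M$, and a compatible $J$, such that $W$ is $N$-thin with these $B$ and $K$.
\end{prop}

We next compute the Euler class in \eqref{eq:vir}, in the manner of \cite{GP}. Write $\lambda_i=c_i(\E)$. Mumford's relation \cite{Mum} gives $\lambda_g^2=0$ for $g\geq1$.

\begin{lem}\label{euler}
We have $\Lambda_0=1$, and for $g\geq1$,
$$\Lambda_g=\begin{cases}(-1)^g\lambda_g&\text{if }n=2,\\-\lambda_g\lambda_{g-1}\,c_1(V)&\text{if }n=3,\\0&\text{if }n\geq4.\end{cases}$$
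\end{lem}
\begin{proof}
If $x_1,\dots,x_d$ are the Chern roots of $TV$, then
$$\Lambda_g=\prod_{i=1}^d\big(x_i^g-\lambda_1x_i^{g-1}+\dots+(-1)^g\lambda_g\big).$$
Consider the part of degree $j$ in the $x_i$. If $j\leq d-2$, each monomial omits two of the $x_i$. Its coefficient is then divisible by $\lambda_g^2$ and vanishes. If $2j>d$, the part vanishes by \eqref{eq:degrees}. What remains is $j=0$ when $d=1$, $j=1$ when $d=2$, and nothing when $d\geq3$. These two parts are as stated.
\end{proof}

For $|\mu|>0$, define classes in $H^{\rm even}(V)$ by
$$\langle a_1,\dots,a_k\,|\,\mu\rangle_g=\int_{[\Mb_{g,k}(\mu)]^{\vir}}\Lambda_g\prod_{i=1}^k\psi_i^{a_i}\,\ev_i^*[\pt],$$
where $[\pt]\in H^2(\PP^1)$. With $p_\mu=p_{\mu_1}\cdots p_{\mu_\ell}$, put
$$f_a=\sum_{g,\,|\mu|>0}\frac{\hbar^g}{\ell!}\langle a\,|\,\mu\rangle_g\,p_\mu,\qquad f_{ab}=\sum_{g,\,|\mu|>0}\frac{\hbar^g}{\ell!}\langle a,b\,|\,\mu\rangle_g\,p_\mu .$$

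Let $m_1,\dots,m_r$ be integers with sum zero, not all zero. The \emph{double ramification cycle} $\DR_g(0,m_1,\dots,m_r)$ is the push-forward to $\Mb_{g,r+1}$ of the virtual class of maps to $\PP^1$ relative to $0$ and $\infty$, modulo $\C^*$. The positive entries give the ramification over $\infty$, the negative entries give that over $0$, and the zero entries are interior marked points. If all $m_i$ vanish, the cycle is $(-1)^g\lambda_g$. Let $\psi_0$ be the cotangent class at the first point. Define
\begin{equation}\label{eq:htilde}
\tilde h_a=\sum_{g\geq0,\ r\geq2}\frac{\hbar^g}{r!}\sum_{m_1+\dots+m_r=0}\Big(\int_{\DR_g(0,m_1,\dots,m_r)}\psi_0^a\,\Lambda_g\Big)u_{m_1}\cdots u_{m_r}.
\end{equation}
A vertical bar will denote the substitution $u=z^{-1}+\sum_{m\geq0}p_mz^m$.

\begin{prop}\label{deg}
We have
$$f_a=\tilde h_a\big|-\frac{p_0^{a+2}}{(a+2)!},\qquad f_{ab}=\sum_{m\geq1}m\,\frac{\partial\tilde h_a}{\partial u_{-m}}\,\frac{\partial\tilde h_b}{\partial u_m}\Big| .$$
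\end{prop}

\begin{prop}\label{ham}
The series $\tilde h_a$ equals the polynomial $h_a$ of Theorem \ref{main}.
\end{prop}

These are proved in Sections \ref{sec:deg} and \ref{sec:dr}.

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{main}}}]
Take $W$ as in Proposition \ref{tech}. By the K\"unneth formula, the class of $\theta_i$ is the product of a class $\beta_i\in H^*_c(V)$ and the generator of $H^2_c(\C)$. That generator extends to $[\pt]$ on $\PP^1$. For $0<|\mu|\leq N$, \eqref{eq:vir} therefore gives
$$\langle\tau_{a_1}(\theta_1)\cdots\tau_{a_k}(\theta_k)\,|\,\mu,\eta\rangle_g=\int_V\beta_1\cdots\beta_k\,\eta_1\cdots\eta_\ell\,\langle a_1,\dots,a_k\,|\,\mu\rangle_g .$$
By \eqref{eq:degrees}, a product of three compactly supported classes has degree at least $3d>2d$. So these correlators vanish for $k\geq3$. The terms of $F$ with $|\mu|>0$ are thus
$$\int_V\Big(\sum_at_af_a+\frac12\sum_{a,b}t_at_bf_{ab}\Big).$$

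For $|\mu|=0$ the virtual class is $(-1)^g\lambda_g\Lambda_g$, which vanishes for $g\geq1$ by Lemma \ref{euler}. Also $\theta_1\theta_2=0$ in cohomology, because the generator of $H^2_c(\C)$ has square zero. Only $g=0$, $k=1$ remains. Since $\int_{\Mb_{0,\ell+1}}\psi^a=\delta_{a,\ell-2}$, these curves contribute $\int_V\sum_at_a\,p_0^{a+2}/(a+2)!$.

Adding the two contributions and applying Propositions \ref{deg} and \ref{ham} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary \ref{explicit}}}]
We differentiate \eqref{eq:main} in $p_{\mu_1},\dots,p_{\mu_\ell}$ and set $p=0$. For $I\subset\{1,\dots,\ell\}$, the derivative of $u^j/j!$ in the variables indexed by $I$ becomes
$$\frac{z^{\mu_I+|I|-j}}{(j-|I|)!}.$$
Taking $j=a+2$ and the constant term gives (1).

In the quadratic term $\beta\beta'$ has degree at least $2d$, so the terms containing $c_1$ drop out. In the rest, $\partial h_a/\partial u_{-m}$ is the coefficient of $z^m$ in $u^{a+1}/(a+1)!$. The Leibniz rule gives (2).

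For (3), use
\begin{equation}\label{eq:cot}
\frac x2\cot\frac x2-1=-\sum_{g\geq1}\frac{|B_{2g}|}{(2g)!}x^{2g}.
\end{equation}
For $i+j=r$, the derivative of $\oint u^i\partial^{2g}(u^j)/(ij)$ in $u_{m_1},\dots,u_{m_r}$ is $(i-1)!\,(j-1)!\sum_{|I|=i}m_I^{2g}$. The $|\mu|$ equal factors $u_{-1}$ account for the division by $|\mu|!$.
\end{proof}

\section{Proof of Proposition \ref{tech}}\label{sec:tech}

Let $J_0$ be the complex structure of $V\times\C$. For a function $f$ write $d^Jf=df\circ J_0$ and $\omega_f=-dd^Jf$. Inequalities between $2$-forms are understood on complex lines. Let $\sigma=\omega_\phi$, a K\"ahler form on $V$, and use the same letter for its pull-back.

Put $A=2(c+3)$ and $\delta=1/(2A)$. For $\epsilon>0$ define
$$s=\phi+\epsilon\log|z|,\qquad\Phi_1=e^s,\qquad\Phi_2=\frac{\phi+|z|^2}A\geq2\delta .$$
Choose a smooth even convex function $\chi$ with $\chi(x)=|x|$ for $|x|\geq\delta/2$. Form the regularized maximum
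$$\Phi=\frac{\Phi_1+\Phi_2}2+\chi\Big(\frac{\Phi_1-\Phi_2}2\Big).$$
Then $\Phi\geq\max(\Phi_1,\Phi_2)$, with equality where $|\Phi_1-\Phi_2|\geq\delta$. In particular $\Phi=\Phi_2$ near $z=0$, so $\Phi$ is smooth and exhausting.

\begin{lem}\label{domain}
The function $\Phi$ is strictly plurisubharmonic, and $\omega_\Phi\geq\delta\sigma$. The set $W=\{\Phi\leq1\}$ is a Stein domain with completion $M$, and it deformation retracts to $K\times\{0\}$.
\end{lem}
\begin{proof}
Where $z\neq0$ we have $\omega_{\Phi_1}=\Phi_1(\sigma-ds\wedge d^Js)$. The form $-ds\wedge d^Js$ is non-negative, and it is positive on vertical lines. So $\omega_{\Phi_1}$ is positive and at least $\Phi_1\sigma$. Likewise $\omega_{\Phi_2}$ is positive and at least $2\delta\sigma$.

Write $d\Phi=\kappa_1d\Phi_1+\kappa_2d\Phi_2$, with $\kappa_{1,2}=\frac12(1\pm\chi')\geq0$ and $\kappa_1+\kappa_2=1$. Convexity of $\chi$ gives
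$$\omega_\Phi\geq\kappa_1\omega_{\Phi_1}+\kappa_2\omega_{\Phi_2}.$$
Where $\kappa_1>0$ we have $\Phi_1>\Phi_2-\delta\geq\delta$. The first sentence of the lemma follows.

Both $\Phi_1$ and $\Phi_2$ have positive derivative in $|z|$ for $z\neq0$, hence so does $\Phi$. The critical points of $\Phi$ are therefore those of $\phi$ on $V\times\{0\}$, where $\Phi<c/A<1$. So $W$ is a Stein domain containing all of them. Its completion is $M$, because the symplectic type of a Stein manifold does not depend on the plurisubharmonic function \cite{EG}. Finally, $W$ retracts radially to $\{\phi\leq A\}\times\{0\}$, and from there to $K\times\{0\}$.
\end{proof}

By Poincar\'e duality, the last assertion will give condition (1) of Definition \ref{thin} once the chart is constructed. Give $Y=\partial W$ the contact form $\alpha=-d^J\Phi|_Y$.

\begin{lem}\label{chart}
There is a compatible $J$ on $\widehat W$ with a vertical chart $U\cong B\times\C$, which is the identity on $U\cap W$. On $\R\times Y_B$ we have $d\alpha=\sigma$.
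\end{lem}
\begin{proof}
Let $B'=\{\phi<c+2\}$. At a point over $B'$ with $s=0$ we have $|z|<1$, so $\Phi_2<\frac12$ and $\Phi_1=1$. Hence $\Phi=e^s$ near that point. Since $\Phi$ increases with $|z|$, the part of $W$ over $B'$ is $\{s\leq0\}$. With $\vartheta=\arg z$, on its boundary $Y_{B'}=\{s=0\}$ we have
$$\alpha=-d^Js=-d^J\phi+\epsilon\,d\vartheta,\qquad d\alpha=\sigma,\qquad R=\epsilon^{-1}\partial_\vartheta .$$

Identify $\R\times Y_{B'}$ with $B'\times\C^*$ by $(t,(v,z))\mapsto(v,e^{t/\epsilon}z)$. Then $t=s$ and $e^t\alpha=-d^J(e^s)$, which is the Liouville form of $W$ near $Y_{B'}$. So $B'\times\C$ is an open subset of $\widehat W$. On $B'\times\C^*$ the structure $J_0$ is translation invariant and sends $\partial_t$ to $R$. It also preserves the contact distribution $\ker ds\cap\ker d^Js$.

On $\R\times Y$ take the cylindrical structure determined by $J_0|_{\ker\alpha}$. By the above it equals $J_0$ over $B'$. The space of compatible linear complex structures is contractible. Hence there is a compatible $J$ on $\widehat W$ which equals this cylindrical structure on the end and equals $J_0$ on $\overline B\times\C$.
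\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition \ref{tech}}}]
There is a constant $A_0>0$, depending only on $(B,K,\sigma)$, with the following property. Every non-constant proper holomorphic map from a connected Riemann surface to $B$, whose image meets $K$, has $\sigma$-area at least $A_0$. Indeed, each point of $K$ is the centre of a coordinate ball in $B$ of uniform radius, on which $\sigma$ dominates a uniform multiple of the Euclidean form. An analytic curve through the centre of a Euclidean ball of radius $r$ has area at least $\pi r^2$, by Lelong's inequality.

Neither $A_0$ nor $\delta$ depends on $\epsilon$. Choose $\epsilon$ with
$$2\pi\epsilon N<\delta A_0,$$
and take $W$ and $J$ from Lemmas \ref{domain} and \ref{chart}. It remains to check condition (2) of Definition \ref{thin}.

Let $B^+$ be the one point compactification of $B$. Extend $\rho$ to maps from $\widehat W$ and $\R\times Y$ to $B^+$, by sending everything outside the chart to the added point. These maps are continuous, since preimages of compact subsets of $B$ are closed. On the ends they do not depend on $t$. They are also constant along Reeb trajectories, because $Y_B$ is a union of closed orbits, each lying in a fibre of $\rho$.

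Take a connected building of action at most $2\pi\epsilon N$. Let $C$ be one of its irreducible components, normalized and with its punctures filled in. Composing with $\rho$ gives a continuous map $w\colon C\to B^+$. Its restriction $w^{-1}(B)\to B$ is proper, and it is holomorphic by removal of singularities.

Suppose $w(x)=v\in K$ for some $x\in C$, possibly a puncture. Let $S$ be the connected component of $w^{-1}(B)$ containing $x$. If $w|_S$ is not constant, then by Lemmas \ref{domain} and \ref{chart} the energy of $C$ is at least
$$\delta\int_Sw^*\sigma\geq\delta A_0>2\pi\epsilon N .$$
This contradicts \eqref{eq:stokes}. So $w|_S$ is constant. By properness $S$ is compact, hence $S=C$, and $C$ lies over $v$.

Any component joined to $C$, at a node or along a Reeb orbit, then has a point over $v$, and the same argument applies to it. If the bottom level meets $K\times\C$, connectedness shows that the whole building is vertical.
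\end{proof}

\section{Degeneration of the Vertical Line}\label{sec:deg}

We prove Proposition \ref{deg} by breaking $\PP^1$ in two. The method is that of the Hamilton--Jacobi equation in \cite{EGH}. A \emph{cap} is a connected map of positive degree to $\PP^1$ relative to $\infty$. A \emph{tube} is such a map relative to $0$ and $\infty$. Both may carry interior marked points without insertions, which we record as zero entries of $\mu$.

\begin{lem}\label{pieces}
\begin{enumerate}
\item The virtual integral of $\Lambda_g$ over a space of caps vanishes, except for the genus-$0$ cap of degree $1$ without interior points. There it is $1$.
\item The virtual integral of $\Lambda_g$ over a space of tubes vanishes, except for the cylinder $z\mapsto z^m$ without interior points. There it is $1/m$.
\item Consider tubes with ramification $\nu$ over $0$ and $\mu$ over $\infty$, and one more interior point. The virtual integral of $\Lambda_g\,\psi_0^a\,\ev_0^*[\pt]$ over them is $\int_{\DR_g(0,\mu,-\nu)}\psi_0^a\Lambda_g$.
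\end{enumerate}
\end{lem}
\begin{proof}
The complex virtual dimensions in (1) and (2) are
$$2g-2+|\mu|+\ell(\mu)\qquad\text{and}\qquad2g-2+\ell(\mu)+\ell(\nu),$$
where $\ell$ is the number of entries. Both are at least $2g$. For $g\geq1$, Lemma \ref{euler} shows that $\Lambda_g$ is zero or has complex degree less than $2g$ in the Hodge classes. So the integrals vanish. For $g=0$ the dimension must be zero, which leaves the two exceptions. Their automorphism groups have orders $1$ and $m$.

For (3) we use the rigidification lemma \cite[\S1.5]{MP}. It says that $\ev_0^*[\pt]\cap[\,\cdot\,]^{\vir}$ pushes forward to the virtual class of maps modulo $\C^*$. So it suffices to see that $\E$ and $\psi_0$ are pulled back from the moduli space of stable curves.

For $\E$ this is always true. For $\psi_0$, note that a non-constant component of a tube has special points over both ends of its level. An unstable component of the domain is therefore rational, with exactly two special points and no interior marking. Contracting such components does not change the number of special points on the others. Hence stabilization leaves the component of the interior point untouched.
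\end{proof}

Call the exceptions in (1) and (2) \emph{simple caps} and \emph{trivial cylinders}.

\begin{proof}[\emph{\textbf{Proof of Proposition \ref{deg}}}]
Degenerate $\PP^1$ into two lines, with $\infty$ on the second. Li's degeneration formula \cite{Li2} expresses $\langle a_1,\dots,a_k\,|\,\mu\rangle_g$ as a sum over connected bipartite graphs $\Gamma$. The vertices are caps and tubes, and each edge $e$ has a multiplicity $\nu_e\geq1$. A graph contributes $\prod_e\nu_e/|\operatorname{Aut}\Gamma|$ times the integral over the product of the spaces at its vertices. Each point class can be placed on the side of our choice. Marked points without insertions are distributed in all possible ways.

On a glued curve, $\E$ is an extension of a trivial bundle of rank $b_1(\Gamma)$ by the Hodge bundles of the vertices. Hence $\Lambda_g$ restricts to
$$c_d(V)^{b_1(\Gamma)}\prod_v\Lambda_{g(v)} .$$
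Since $c_d(V)=0$ by \eqref{eq:degrees}, only trees contribute. By Lemma \ref{pieces}, every vertex without a point class is a simple cap or a trivial cylinder. In either case it meets just one edge.

For $f_a$, place the point class on the tube side. The graph is a star, in which one tube is joined to $|\mu|$ simple caps. By Lemma \ref{pieces}(3),
$$\langle a\,|\,\mu\rangle_g=\frac1{|\mu|!}\int_{\DR_g(0,\mu,-1,\dots,-1)}\psi_0^a\Lambda_g .$$
These are exactly the coefficients of $\tilde h_a|$ with $|\mu|>0$. The remaining terms of $\tilde h_a|$ have all $m_i=0$. They vanish for $g\geq1$, since $\lambda_g\Lambda_g=0$, and for $g=0$ they give $p_0^{a+2}/(a+2)!$. This proves the first formula.

For $f_{ab}$, place $\tau_a$ on the tube side and $\tau_b$ on the cap side. All other vertices are leaves. So the two distinguished vertices are joined by an edge, and by only one, as $\Gamma$ is a tree. This edge contributes its multiplicity $m$.

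The other edges at the distinguished tube end in simple caps. Summed over all its data, this tube gives $\partial\tilde h_a/\partial u_{-m}|$. The other edges at the distinguished cap end in trivial cylinders. Each contributes $\nu_e\cdot\frac1{\nu_e}=1$ and passes its multiplicity on to $\infty$. So the cap gives $\partial f_b/\partial p_m$, which equals $\partial\tilde h_b/\partial u_m|$ by the first formula. Summing over $m$ finishes the proof.
\end{proof}

\section{Double Ramification Hamiltonians}\label{sec:dr}

A \emph{local functional of degree $j$} is an expression $f=\oint P$, where $P$ is a polynomial without constant term in $u,\partial u,\partial^2u,\dots$, and each monomial contains $j$ derivatives in total. Put
$$\frac{\delta f}{\delta u}=\sum_m\frac{\partial f}{\partial u_m}z^{-m},\qquad\{f,f'\}=\oint\frac{\delta f}{\delta u}\,\partial\frac{\delta f'}{\delta u}.$$
Let $G_a^{g,j}$ be the coefficient of $\hbar^g$ in \eqref{eq:htilde}, with $\Lambda_g$ replaced by $\lambda_g\lambda_j$. For dimension reasons it has degree $r=a+2-g+j$ in the variables $u_m$. We have
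$$G_a^{0,0}=\oint\frac{u^{a+2}}{(a+2)!},\qquad G_a^{g,g}=0\quad(g\geq1).$$

We use three known facts. The first two are Buryak's construction applied to the Hodge classes, with his coordinate $x$ given by $z=e^{ix}$.
\begin{enumerate}
\item[(a)] $G_a^{g,j}$ is a local functional of degree $2g$ \cite[Lemma 3.2]{Bur}.
\item[(b)] For a parameter $y$, the series $\sum_{g,j}(-\hbar)^gy^jG_a^{g,j}$, $a\geq0$, commute pairwise \cite[Theorem 4.1]{Bur}.
\item[(c)] $\int_{\DR_g(0,m,-m)}\psi_0\lambda_g\lambda_{g-1}=b_gm^{2g}$ for $g\geq1$, where $b_g=|B_{2g}|/(2g)!$. See \cite{CMW}, and \cite{BR} for this form of the statement.
\end{enumerate}
By (c), $G_1^{g,g-1}=\frac12b_g\oint u\,\partial^{2g}u$.

Let a dot denote the derivation which commutes with $\partial$ and satisfies $\dot u=u\,\partial u$. Then $\{f,G_1^{0,0}\}=\dot f$. The next lemma is known \cite{LZ}, and we include the short proof.

\begin{lem}\label{unique}
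A local functional $f$ of positive degree with $\dot f=0$ is zero.
\end{lem}
\begin{proof}
Let $w=\delta f/\delta u$, so that $\oint w\,u\,\partial u=0$. Vary $u$ in this identity and use the symmetry of the Hessian of $f$. This gives $Ew=0$, where $E$ is the derivation $Ew=\dot w-u\,\partial w$. Writing $u^{(j)}=\partial^ju$, we have $Eu=0$ and $Eu^{(1)}=(u^{(1)})^2$. For $j\geq2$,
$$Eu^{(j)}=(j+1)\,u^{(1)}u^{(j)}+\big(\text{a polynomial in }u^{(2)},\dots,u^{(j-1)}\big).$$
Order monomials lexicographically, comparing the exponents of higher derivatives first. If $w\neq0$, its leading monomial $P$ contains a derivative. The leading term of $Ew$ is then a non-zero multiple of $u^{(1)}P$, a contradiction. So $w=0$, and hence $f=0$.
\end{proof}

The formula in the next lemma was suggested by a first order expansion of the conserved densities of the intermediate long wave equation \cite{SAK}. The link between that equation and Hodge integrals is due to Buryak \cite{Bur}.

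\begin{lem}\label{first}
For $g\geq1$,
$$G_a^{g,g-1}=\frac{b_g}{2\,a!}\sum_{\substack{i+j=a+1\\ i,j\geq1}}\oint\frac{u^i\,\partial^{2g}(u^j)}{ij}.$$
\end{lem}
\begin{proof}
Take the coefficient of $\hbar^gy^{g-1}$ in the commutation relation (b) between the indices $a$ and $1$. Since $G^{g',g'}$ vanishes for $g'\geq1$, it reads
$$\{G_a^{g,g-1},G_1^{0,0}\}+\{G_a^{0,0},G_1^{g,g-1}\}=0 .$$
With $D=b_g\partial^{2g}$, this says
\begin{equation}\label{eq:homological}
\dot G_a^{g,g-1}=-\oint\frac{u^{a+1}}{(a+1)!}\,D\partial u .
\end{equation}

Put $w_i=u^i/i$, so that $\dot w_i=\partial w_{i+1}$. The right hand side of the lemma is $P=\frac1{2\,a!}\sum_{i+j=a+1}\oint w_iDw_j$. As $D$ is symmetric,
$$\dot P=\frac1{a!}\sum_{\substack{i+j=a+2\\ i\geq2,\ j\geq1}}\oint(\partial w_i)\,Dw_j .$$
The pairing $\oint(\partial f)\,Df'$ is skew, so the terms with $i,j\geq2$ cancel. For $a\geq1$ what remains is $\frac1{a!}\oint(\partial w_{a+1})Du$, which is the right hand side of \eqref{eq:homological}. For $a=0$ both $\dot P$ and that right hand side vanish. By (a) and Lemma \ref{unique}, $G_a^{g,g-1}=P$.
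\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition \ref{ham}}}]
We go through the cases of Lemma \ref{euler}. If $n\geq4$, then $\tilde h_a=G_a^{0,0}=h_a$.

If $n=3$, then
$$\tilde h_a=G_a^{0,0}-c_1(V)\sum_{g\geq1}\hbar^gG_a^{g,g-1}.$$
By \eqref{eq:cot}, $T=-\sum_{g\geq1}b_g\hbar^g\partial^{2g}$. Lemma \ref{first} now gives $\tilde h_a=h_a$.

If $n=2$, then $\tilde h_a=\sum_g(-\hbar)^gG_a^{g,0}$. Buryak \cite{Bur} identified these series with the KdV Hamiltonians, and we recall the argument. The condition $r=3-g\geq2$ and (c) give
$$\tilde h_1=\oint\Big(\frac{u^3}6-\frac\hbar{24}\,u\,\partial^2u\Big).$$
The recursion gives
$$R_2=\frac{u^3}6-\frac\hbar{24}\big(2u\,\partial^2u+(\partial u)^2\big)+\frac{\hbar^2}{240}\,\partial^4u ,$$
so $h_1=\tilde h_1$. The KdV Hamiltonians $h_a$ commute with $h_1$ \cite{Dickey}, and so do the $\tilde h_a$, by (b) with $y=0$. Both $h_a$ and $\tilde h_a$ reduce to $G_a^{0,0}$ at $\hbar=0$, and in both the coefficient of $\hbar^g$ has degree $2g$. If they differed, the lowest non-zero coefficient $f$ of $h_a-\tilde h_a$ would have positive degree and satisfy $\dot f=0$. This contradicts Lemma \ref{unique}.
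\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} F. Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{Bur} A. Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015), 1085--1107; arXiv:1403.1719.

\bibitem{BR} A. Buryak and P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016), 289--317.

\bibitem{CMW} R. Cavalieri, S. Marcus and J. Wise, \emph{Polynomial families of tautological classes on $\mathcal{M}^{rt}_{g,n}$}, J. Pure Appl. Algebra 216 (2012), 950--981.

\bibitem{Cie} K. Cieliebak, \emph{Subcritical Stein manifolds are split}, arXiv:math/0204351.

\bibitem{DLS} J.-P. Demailly, L. Lempert and B. Shiffman, \emph{Algebraic approximations of holomorphic maps from Stein domains to projective manifolds}, Duke Math. J. 76 (1994), 333--363.

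\bibitem{Dickey} L. A. Dickey, \emph{Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

\bibitem{EGH} Y. Eliashberg, A. Givental and H. Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume (2000), 560--673.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 135--162.

\bibitem{Fabert} O. Fabert, \emph{Gravitational descendants in symplectic field theory}, Comm. Math. Phys. 302 (2011), 113--159.

\bibitem{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998), 701--714.

\bibitem{He} J. He, \emph{Correlators and descendants of subcritical Stein manifolds}, arXiv:0810.4174.

\bibitem{He2} J. He, \emph{Gravitational descendants and linearized contact homology}, arXiv:1211.4808.

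\bibitem{Katz} E. Katz, \emph{An algebraic formulation of symplectic field theory}, J. Symplectic Geom. 5 (2007), 385--437.

\bibitem{Li1} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001), 509--578.

\bibitem{Li2} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem{LZ} S.-Q. Liu and Y. Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006), 101--119.

\bibitem{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006), 887--918.

\bibitem{MS} G. Mikhalkin and K. Siegel, \emph{Ellipsoidal superpotentials and stationary descendants}, arXiv:2307.13252.

\bibitem{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

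\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006), 517--560.

\bibitem{PP} R. Pandharipande and A. Pixton, \emph{Descendents on local curves: stationary theory}, Geometry and Arithmetic, Eur. Math. Soc., 2012, 283--307.

\bibitem{Rossi} P. Rossi, \emph{Gromov--Witten invariants of target curves via symplectic field theory}, J. Geom. Phys. 58 (2008), 931--941.

\bibitem{SAK} J. Satsuma, M. J. Ablowitz and Y. Kodama, \emph{On an internal wave equation describing a stratified fluid with finite depth}, Phys. Lett. A 73 (1979), 283--286.

\bibitem{Stout} E. L. Stout, \emph{Algebraic domains in Stein manifolds}, Contemp. Math. 32 (1984), 259--266.

\bibitem{Yau} M.-L. Yau, \emph{Cylindrical contact homology of subcritical Stein-fillable contact manifolds}, Geom. Topol. 8 (2004), 1243--1280.

\end{thebibliography}

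\end{document}
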